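\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\tS}{\tilde S}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Strichartz estimates without asymptotic flatness]{Global Strichartz estimates for variable coefficient wave equations without asymptotic flatness}
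\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time dependent wave operators in $\R\times\R^n$ with $C^2$ metrics which are close to the flat one on each dyadic annulus, with no summability over the annuli. We prove that the global Strichartz estimates are equivalent to the energy estimate, and to the boundedness of an explicit quantity along null bicharacteristics. For symmetric operators and data in $\dot H^{1/2}\times\dot H^{-1/2}$ this quantity vanishes, so the summability hypothesis of Metcalfe and Tataru can be dropped. At other regularities it suffices to impose it on the time derivative of the metric, and no weaker condition on the dyadic sizes will do.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the flat wave operator $\Box$ in $\R\times\R^n$, $n\ge2$, the Strichartz estimates \cite{Str,GV,KT} state that
\begin{equation}\label{flat}
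\||D_x|^{s-\rho_1}\nabla u\|_{L^{p_1}L^{q_1}}\lesssim\|\nabla u(t_0)\|_{\dot H^s}+\||D_x|^{s+\rho_2}\Box u\|_{L^{p_2'}L^{q_2'}}.
\end{equation}
Here $\nabla$ is the space-time gradient, and each $(\rho_j,p_j,q_j)$ is a Strichartz pair:
\[
2\le p\le\infty,\quad 2\le q<\infty,\quad \frac1p+\frac nq=\frac n2-\rho,\quad \frac2p+\frac{n-1}q\le\frac{n-1}2.
\]
We ask when $\Box$ can be replaced in \eqref{flat} by
\[
P=D_\alpha a^{\alpha\beta}(t,x)D_\beta+b^\alpha(t,x)D_\alpha+c(t,x),\qquad D=\partial/i,
\]
where $a$ is real and symmetric, $b$ and $c$ are complex, and Greek indices are summed from $0$ to $n$.

On bounded time intervals two derivatives of the metric suffice \cite{Smith,T2}, and fewer do not \cite{ST}. The global problem at this regularity was treated by Metcalfe and Tataru \cite{MT}, following Tataru's work \cite{TS} on the Schr\"odinger equation. Let $A_j=\R\times\{2^j\le|x|\le2^{j+1}\}$, let $a_\circ=\operatorname{diag}(-1,1,\dots,1)$, and set
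\[
\e_j=\sup_{A_j}\big(|a-a_\circ|+|x||\nabla a|+|x|^2|\nabla^2a|+|x||b|+|x|^2|\nabla b|\big).
\]
Their main theorem gives \eqref{flat} for $P$ when $\sum_{j\in\mathbb Z}\e_j$ and $\sup|x|^2|c|$ are small.

The same summability is assumed in later work on large perturbations, such as \cite{MST}. The global results known to us which go beyond it require special structure. They concern stationary asymptotically conic metrics \cite{Z}, stationary homogeneous electromagnetic potentials \cite{FZZ,JZ}, or coefficients with separated variables \cite{FM}. In this article we assume only that
\begin{equation}\label{coeff}
\sup_{j\in\mathbb Z}\e_j+\sup|x|^2|c|\le\e.
\end{equation}
The metric then need not have a limit at infinity, rays need not have asymptotic directions, and the frequency of a wave can change by a power of the distance it travels.

With $s_n=\min(1,\frac{n-1}2)$, we allow the following regularities:
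\begin{equation}\label{srange}
\begin{cases}
-1<s<s_n&\text{if } b=c=0,\\
|s|<s_n&\text{if } c=0,\\
-1<s<0\text{ and }n\ge3&\text{in general}.
\end{cases}
\end{equation}

\begin{definition}
A ray is a null bicharacteristic $(t,x(t),\xi_0(t),\xi(t))$ of $a^{\alpha\beta}\xi_\alpha\xi_\beta$, defined for $t_0\le t\le t_1$, which avoids $x=0$. Its $\dot H^s$ amplification is
\begin{equation}\label{amp}
\Big(s+\frac12\Big)\log\frac{|\xi(t_1)|}{|\xi(t_0)|}+\int_{t_0}^{t_1}\frac{\Im b^\alpha\,\xi_\alpha}{2a^{0\alpha}\xi_\alpha}\,dt.
\end{equation}
\end{definition}

Our main result says that this is the only obstruction.

\begin{theorem}\label{main}
Let $s$ be as in \eqref{srange}. There is $\e=\e(n,s)>0$ such that, under \eqref{coeff}, the following are equivalent.

(i) The $\dot H^s$ amplifications of all rays are uniformly bounded.

(ii) The energy estimate holds:
\[
\|\nabla u\|_{L^\infty\dot H^s}\lesssim\|\nabla u(t_0)\|_{\dot H^s}+\|Pu\|_{L^1\dot H^s}.
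\]

(iii) For any two Strichartz pairs, endpoints included,
\begin{equation}\label{str}
\||D_x|^{s-\rho_1}\nabla u\|_{L^{p_1}L^{q_1}}\lesssim\|\nabla u(t_0)\|_{\dot H^s}+\||D_x|^{s+\rho_2}Pu\|_{L^{p_2'}L^{q_2'}}.
\end{equation}
In (ii) and (iii), $u\in C_0^\infty(\R^{1+n})$, the norms are taken over a compact time interval $I\ni t_0$, and the constants are independent of $u$, $I$ and $t_0$.
\end{theorem}

We use test functions because the coefficients may be singular at $x=0$. The proof also gives a local energy bound, and allows $Pu$ to be a sum of terms of different types; see \eqref{full}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{main}, the estimates \eqref{str} hold in each of the following cases:

a) $s=-\frac12$ and $b$ is real;

b) $\sum_j\sup_{A_j}|x|\big(|\partial_ta|+|\Im b|\big)<\infty$.
\end{corollary}

Part (a) requires no summability at all. It contains the conformally invariant $L^{2(n+1)/(n-1)}$ estimate of Strichartz. For $n\ge3$ it covers small time dependent electromagnetic potentials of Coulomb size, with no homogeneity or gauge condition. Part (b) covers every stationary metric satisfying \eqref{coeff}, with $b$ real. Its summability condition cannot be weakened:

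\begin{theorem}\label{sharp}
Let $-1<s<s_n$ with $s\ne-\frac12$. Let $\alpha_j\in[0,\e(n,s)]$, $j\ge0$, satisfy $\sum\alpha_j=\infty$. Then there is a smooth metric, flat for $|x|\le1$ and with $\e_j\le\alpha_j$, such that the energy estimate fails for $P=D_\alpha a^{\alpha\beta}D_\beta$.
\end{theorem}

In the range \eqref{srange}, Corollary~\ref{cor}(b) contains the $L^pL^q$ bounds of \cite{MT} for small perturbations. That article also reaches some endpoints of \eqref{srange} when $n\ge4$, uses sharper local energy norms, and has a conditional result for large perturbations. We do not pursue these points.

We keep the strategy of \cite{MT,TS}: a local energy estimate, an outgoing parametrix, and a duality argument joining them. Each part must be changed, since errors of size $\e$ on every annulus no longer add up to something small.

For the local energy estimate we multiply a Morawetz multiplier by a bounded weight which offsets the amplification along rays. Its logarithm is a subaction in the sense of hyperbolic dynamics (see \cite{LT}), and, as in that theory, it is found by shadowing.

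The parametrix is a product of steps, each of which multiplies the distance to the origin by a large constant $L$. Each step is controlled by the wave packet bounds of \cite{KoT,Tps} and loses a constant independent of $L$. The gain from enlarging the wave packets is the one found in \cite{TS}, and the iteration resembles the use of anisotropic norms for transfer operators \cite{GL}. Between scales $R\ll R'$ the total loss is a small power of $R'/R$. This is affordable because the interaction of these scales in Strichartz norms gains a fixed power. The rough part of the metric is handled by Stein's complex interpolation.

The implication from (ii) to (i) is the familiar geometric optics obstruction; see \cite{Sb} for smooth metrics.

Sections~\ref{not} and~\ref{calc} contain the notations and the symbol calculus. The local energy estimate is proved in Section~\ref{le}. In Section~\ref{half} we deduce the results above from a theorem on half wave equations. Section~\ref{pse} reduces that theorem to the existence of a parametrix, which is constructed in Sections~\ref{wp} and~\ref{constr}.

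\section{Notations}\label{not}

The letters $R,\lambda,\mu$ denote dyadic numbers. We fix Fourier multipliers $S_\lambda$ with $\sum S_\lambda^2=1$ and with real radial symbols $S_\lambda(\xi)=S_1(\xi/\lambda)$ supported in $\lambda/2\le|\xi|\le2\lambda$. The symbol of $\tS_\lambda$ equals $1$ for $\lambda/4\le|\xi|\le4\lambda$ and is supported in $\lambda/8\le|\xi|\le8\lambda$.

Parameters are chosen in the following order. First $\delta>0$ is small, depending on $n$ and $s$, and $\gamma=C_n\delta$ with $C_n$ large. Next $M$ and $L$ are large dyadic numbers. Finally $\e$ is small. None of them depends on the Strichartz pairs or on the bound for \eqref{amp}.

The local energy norms are
\[
\|w\|_X^2=\sum_\lambda\lambda\|\la\lambda x\ra^{-\frac12-\delta}S_\lambda w\|_{L^2L^2}^2,\qquad
\|f\|_Y^2=\sum_\lambda\lambda^{-1}\|\la\lambda x\ra^{\frac12+\gamma}S_\lambda f\|_{L^2L^2}^2.
\]
Note that $X\subset Y^*$.

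By Sobolev embedding it is enough to consider sharp pairs, for which $\frac2p+\frac{n-1}q=\frac{n-1}2$ and hence $0\le\rho\le1$. All pairs below are sharp. For $p<\infty$ we set
\[
\|w\|_{\cS}^2=\sum_\lambda\lambda^{-2\rho}\|S_\lambda w\|_{L^pL^q}^2,\qquad
\|f\|_{\cS^*}^2=\sum_\lambda\lambda^{2\rho}\|S_\lambda f\|_{L^{p'}L^{q'}}^2.
\]
For $p=\infty$ we set $\cS=L^\infty L^2$ and $\cS^*=L^1L^2$. Littlewood--Paley theory gives $\cS\subset|D_x|^\rho L^pL^q$ and $|D_x|^{-\rho}L^{p'}L^{q'}\subset\cS^*$. When $\cS$ and $\cS^*$ occur in the same estimate, they may refer to different pairs. We write $X^s=|D_x|^{-s}X$ and $Y^s=|D_x|^{-s}Y$.

On phase space we use the functions
\[
r=(M^2+|x|^2|\xi|^2)^{1/2},\qquad \ell=r/|\xi|,\qquad \eta=x\cdot\xi/r.
\]
Thus $\ell$ is a regularized distance to the origin, and the sign of $\eta$ distinguishes outgoing from incoming directions.

\section{The paradifferential calculus}\label{calc}

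A symbol $e(t,x,\xi)$ belongs to $S^{d,l}_j$ if
\[
|\partial_{t,x}^\alpha\partial_\xi^\beta e|\lesssim|\xi|^{d-|\beta|}r^l\ell^{-|\alpha|},\qquad|\alpha|\le j.
\]
An operator $A$ belongs to $\cR^{d,l}$ if $S_\lambda AS_\mu=0$ unless $\lambda\approx\mu$, and the kernel of $S_\lambda AS_\mu$ is
\[
O\big(\lambda^{n+d}\,r(x,\lambda)^l\la\lambda(x-y)\ra^{-N}\big).
\]
In both definitions, $|\beta|$ and $N$ need only range up to a bound depending on $n$. By Schur's test, operators in $\cR^{0,0}$ are bounded on all the spaces of Section~\ref{not}, and operators in $\cR^{1,-2}$ map $X$ to $Y$.

With $e^w$ denoting the Weyl quantization, we define
\[
\Op(e)=\sum_\lambda S_\lambda\,(\tS_\lambda(\xi)e)^w\,S_\lambda.
\]
Then $\Op(e)^*=\Op(\bar e)$, and $\Op(e)=e(D_x)$ if $e$ is independent of $x$. The constants in the next two lemmas are independent of $M$.

\begin{lemma}\label{comp}
Let $j\le2$, $e\in S^{d,l}_j$ and $e'\in S^{d',l'}_j$. Then $\Op(e)\in\cR^{d,l}$, and between comparable frequencies $\Op(e)$ agrees with the Weyl quantization modulo $\cR^{d,l-j}$. Moreover
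\begin{align*}
\Op(e)\Op(e')-\Op(ee')&\in\cR^{d+d',l+l'-1}&&(j=1),\\
\Op(e)\Op(e')-\Op\big(ee'+\tfrac1{2i}\{e,e'\}\big)&\in\cR^{d+d',l+l'-2}&&(j=2).
\end{align*}
These remainders are bilinear in $e,e'$ and vanish if both symbols are independent of $x$.
\end{lemma}

\begin{proof}
Rescale to $\lambda=1$. For a symbol supported in $|\xi|\approx1$, the kernel of $e^w$ is $\check e(\frac{x+y}2,x-y)$, where $\check e$ is the inverse Fourier transform in $\xi$. It decays rapidly in the second variable. The kernel of $e^we'^w$ is
\[
\int\check e\big(\tfrac{x+y'}2,x-y'\big)\,\check e'\big(\tfrac{y'+y}2,y'-y\big)\,dy'.
\]
Expand the integrand in the two first variables about $\frac{x+y}2$. The terms of order $0$ and $1$ are the kernels of $(ee')^w$ and $\frac1{2i}\{e,e'\}^w$. Since $r(x,1)\lesssim r(y,1)\la x-y\ra$, the Taylor remainder of order $j$ gains $r^{-j}$. Applying this to $S_1e^wS_1$, where the first order terms cancel, gives the comparison with $\Op(e)$. The lemma follows.
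\end{proof}

\begin{lemma}\label{garding}
Let $e,\mathfrak w\in S_1^{d,l+\gamma}$ be real and satisfy $e\gtrsim\mathfrak w\gtrsim|\xi|^dr^{l-\gamma}$. Suppose that $\mathfrak w=\mathfrak w(x,|\xi|)$ and that $\mathfrak w(x,\mu)\approx\mathfrak w(x,\lambda)$ for $\mu\approx\lambda$. If $\gamma$ is small and $M$ is large, then for $A$ in a bounded subset of $\cR^{d,l-1/2}$,
\[
\Re\la(\Op(e)+A)w,w\ra\gtrsim\sum_\lambda\|\mathfrak w(x,\lambda)^{1/2}S_\lambda w\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
For small $c_0>0$, the symbol $e_\lambda=\tS_\lambda(\xi)(e-c_0\mathfrak w(x,\lambda))^{1/2}$ lies in $S_1^{d/2,l/2+C\gamma}$, with $C=C(n)$. By Lemma~\ref{comp},
\[
S_\lambda(\tS_\lambda e)^wS_\lambda=S_\lambda\big((e_\lambda^w)^2+c_0\mathfrak w(x,\lambda)\big)S_\lambda\quad\text{modulo }\cR^{d,l-1/2}.
\]
This error and $A$ are absorbed, because $r^{-1/2}\le M^{-1/4}r^{-\gamma}$.
\end{proof}

Interactions between distant frequencies are controlled as in \cite{MT}.

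\begin{lemma}\label{off}
Let $|F(t,x)|\le\lambda^d\la\lambda x\ra^{-2}$ and $\mu\le\lambda$. Then $S_\lambda FS_\mu$ and $S_\mu FS_\lambda$ map $X$ to $Y$ with norm $O(\lambda^{d-1}(\mu/\lambda)^{s_n-\gamma})$. If $d=0$, their norms on $L^q$ are $O((\mu/\lambda)^\vartheta)$ for any $\vartheta<\min(2,n/q)$ and any $\vartheta<\min(2,n/q')$, respectively.
\end{lemma}

\begin{proof}
We have $\la\lambda x\ra^{-\vartheta}\le(\mu/\lambda)^\vartheta|\mu x|^{-\vartheta}$. Using Bernstein's inequality in $|\mu x|\le1$, we obtain
\[
\|\la\lambda x\ra^{-\vartheta}S_\mu v\|_{L^q}\lesssim(\mu/\lambda)^\vartheta\|\la\mu x\ra^{-\vartheta}S_\mu v\|_{L^q},\qquad0\le\vartheta<n/q.
\]
This gives the $L^q$ bound for $S_\lambda FS_\mu$. Taking $q=2$ and $\vartheta=s_n+\frac12-\gamma$ gives the stated bound from $Y^*$ to $Y$. The bounds for $S_\mu FS_\lambda$ follow by duality.
\end{proof}

\section{Localized energy estimates}\label{le}

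By a half wave operator we mean
\begin{equation}\label{L}
\cL=D_t+\Op(h+h_0),\qquad h-|\xi|\in\e S_2^{1,0},\quad h_0\in\e S_1^{1,-1}.
\end{equation}
Here $h$ is real, and $h,h_0$ are homogeneous in $\xi$, of degrees $1$ and $0$, in the region $|x||\xi|\ge2M$. We write $W=\Im h_0$, and $\dot e=\partial_te+\{h,e\}$ for a symbol $e$. In this section we assume that
\begin{equation}\label{ray}
\Big|\int W\,dt\Big|\le B\quad\text{along every Hamilton curve of $h$ in }\{|x||\xi|\ge2M\}.
\end{equation}
Both \eqref{L} and \eqref{ray} are preserved by taking adjoints and by the time reversal $w(t)\mapsto\bar w(-t)$.

A function $w$ is \emph{regular} on a compact interval if $w\in C_tL^2\cap L^2H^{1/2}$ and $\cL w\in Y+L^1L^2$. Such a function lies in $X$, and $\partial_tw\in L^2H^{-1/2}+L^1L^2$, which justifies the integrations by parts below.

A \emph{multiplier} is a family $\cM(t)=\Op(m(t))$, measurable in $t$, with $m$ real and
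\begin{equation}\label{mult}
|\partial_x^\alpha\partial_\xi^\beta m|\le C_{\alpha\beta}\,r^{\delta(|\alpha|+|\beta|)}\ell^{-|\alpha|}|\xi|^{-|\beta|}\quad\text{for all }\alpha,\beta.
\end{equation}
At frequency $1$ this is the class $S^0_{1-\delta,\delta}$ with the roles of $x$ and $\xi$ exchanged. So multipliers are bounded on $L^2$, and on each dyadic frequency block they are bounded with polynomial weights.

\begin{proposition}\label{energy}
For each $R$ there is a multiplier $\cM$, with bounds \eqref{mult} depending on $B$ but not on $R$, such that for $w$ regular on $[t_0,t_1]$,
\begin{multline}\label{en}
c_B\|w(t_1)\|_{L^2}^2+c_0\|w\|_X^2+\frac{c_B}R\sum_{\lambda R\ge1}\|\la x/R\ra^{-1}S_\lambda w\|_{L^2L^2}^2\\
\le C_B\|w(t_0)\|_{L^2}^2+2\Big|\int_{t_0}^{t_1}\la\cM w,\cL w\ra\,dt\Big|.
\end{multline}
Also $|\int\la\cM w,f\ra\,dt|\le C\|w\|_X\|f\|_Y$. The constants $c_0>0$ and $C$ are independent of $B$.
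\end{proposition}

The weight which offsets $W$ is given by the following lemma.

\begin{lemma}\label{sub}
There is a smooth real function $\phi(t,x,\xi)$ with $|\phi|\le B+1$ and
\begin{gather}
\dot\phi+W\le C\e r^{-\delta}\ell^{-1},\label{sub1}\\
|\partial_{t,x}^\alpha\partial_\xi^\beta\phi|\lesssim\min(B+1,\e\log r)\,r^{\delta(|\alpha|+|\beta|)}\ell^{-|\alpha|}|\xi|^{-|\beta|}.\label{sub2}
\end{gather}
\end{lemma}

\begin{proof}
Call a Lipschitz curve $(x(t),\xi(t))$ on a compact interval a \emph{pseudo-ray} if
\[
|\dot x-h_\xi|+\ell|\xi|^{-1}|\dot\xi+h_x|\le C_0r^{-\delta},
\]
where $C_0=C_0(n)$ is large. Since $r\ge M$, differentiation along a pseudo-ray gives
\begin{equation}\label{kin}
\dot\ell=\eta+o,\qquad \ell\dot r/r=\eta+o,\qquad \ell\dot\eta=1-\eta^2+o,
\end{equation}
where each $o$ is at most $\frac1{100}$ in size.

\emph{Step 1: a bound along pseudo-rays.} We claim that on any pseudo-ray in $\{\eta\ge0\}$,
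\begin{equation}\label{pseudo}
\Big|\int W\,dt\Big|\le\min(B+1,C\e\log r),
\end{equation}
where $r$ is evaluated at the final point.

By \eqref{kin}, the set where $\eta\le0.9$ is an initial interval on which $\int dt/\ell\le5$. It contributes $O(\e)$. On the remaining interval $[t_0,t_1]$ we have $\eta\ge0.9$, which forces $|x||\xi|>2M$. There $\int dt/\ell\le2\log r(t_1)$, and the second bound in \eqref{pseudo} follows.

For the first bound, put $\tau=\ell(t_0)+t-t_0$. Then $|x|\approx\ell\approx\tau$ and $r\ge M(\tau/\tau(t_0))^{1/2}$. For the homogeneous symbol, the Hamilton equations for $x$ and $\omega=\xi/|\xi|$ read
\[
\dot x=\omega+\mathsf a(t,x,\omega),\qquad\dot\omega=\mathsf b(t,x,\omega),\qquad\mathsf b\perp\omega.
\]
Extend $\mathsf a,\mathsf b$ to be homogeneous of degree $0$ in $\omega$. For $|x|\approx\tau$ and $|\omega|\approx1$, both $\mathsf a$ and $\tau\mathsf b$ are $C\e$-Lipschitz in $(x/\tau,\omega)$. The pseudo-ray solves these equations up to errors $O(d)$ and $O(d/\tau)$, where $d=M^{-\delta}(\tau/\tau(t_0))^{-\delta/2}$.

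We seek an exact solution of the form $(x+\tau(y_1+y_2),\omega+y_1)$. The equations become
\[
\tau\dot y_1=F_1(t,y),\qquad\tau\dot y_2=-y_2+F_2(t,y),
\]
where $F_1,F_2$ are $C\e$-Lipschitz for small $y$ and are $O(d)$ at $y=0$. Consider the map
\[
y\mapsto\Big(-\int_t^{t_1}F_1\,\frac{dt'}{\tau(t')},\ \frac1{\tau(t)}\int_{t_0}^tF_2\,dt'\Big).
\]
It has Lipschitz constant $O(\e/\delta)$ in the norm $\sup|y|/d$. So it has a fixed point with $|y|\lesssim d/\delta$, which is small for large $M$. Also $|\omega+y_1|=1$, because $y_1(t_1)=0$.

By homogeneity, \eqref{ray} applies to this exact solution. The integrals of $W$ over the two curves differ by at most $C\e\delta^{-1}\int\tau^{-1}d\,dt\lesssim\e$. This proves \eqref{pseudo}. By time reversal, \eqref{pseudo} also holds in $\{\eta\le0\}$, with $r$ evaluated at the initial point.

\emph{Step 2: a rough weight.} At a point with $\eta\ge0$, let $-\phi_0$ be the supremum of $\int W\,dt$ over the pseudo-rays in $\{\eta\ge0\}$ which end there. At a point with $\eta\le0$, let $\phi_0$ be the supremum over the pseudo-rays in $\{\eta\le0\}$ which start there. Curves of length zero are allowed.

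Pseudo-rays cross $\eta=0$ at most once, with $\eta$ strictly increasing. So both definitions give $\phi_0=0$ on $\eta=0$. The function $\phi_0$ is Borel, since the supremum over curves of bounded length is upper semicontinuous. It obeys the bound in \eqref{pseudo}. Concatenating curves shows that $\phi_0+\int W\,dt$ is nonincreasing along every pseudo-ray.

\emph{Step 3: smoothing.} For $\theta=(\theta_0,\theta',\theta'')$ in the unit ball of $\R^{2n+1}$, let
\[
\Psi_\theta(t,x,\xi)=(t,x,\xi)+r^{-\delta}(\ell\theta_0,\ell\theta',|\xi|\theta'').
\]
Define $\phi$ as the average of $\phi_0\circ\Psi_\theta$ against a smooth probability density in $\theta$. Taking $\Psi_\theta$ as the variable of integration and differentiating the kernel gives \eqref{sub2}.

By \eqref{kin} and \eqref{L}, $\Psi_\theta$ maps a Hamilton curve to a pseudo-ray, once the image is parametrized by its own time coordinate. This is what fixes $C_0$. Under this map, $W\,dt$ changes by $O(\e r^{-\delta}\ell^{-1})\,dt$. Averaging the monotonicity from Step 2 gives \eqref{sub1}.
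\end{proof}

\begin{proof}[Proof of Proposition~\ref{energy}]
Let $\psi$ be smooth, odd and nondecreasing, with $\psi(\eta)=\eta$ for $|\eta|\le\frac12$ and $\psi'(\eta)=0$ for $|\eta|\ge\frac34$. Set
\[
G=\Big(3-r^{-\delta}+\frac\ell{\ell+R}\Big)\psi(\eta),\qquad m=\exp(2\phi-G),\qquad\cM=\Op(m).
\]
Applying \eqref{kin} separately for $|\eta|\le\frac12$ and $|\eta|\ge\frac12$, we find
\[
\dot G\gtrsim\delta r^{-\delta}\ell^{-1}+R(\ell+R)^{-2}.
\]
By \eqref{sub2}, $\cM$ is a multiplier. Moreover $m\in S_2^{0,\gamma-\delta}$ uniformly in $B$, $R$ and $M$, provided $C_n$ is large. This gives the last assertion of the proposition.

We also have $m\gtrsim r^{-\delta}+e^{-2B}$. Hence Lemma~\ref{garding} gives $\la\cM w,w\ra\ge c_B\|w\|_{L^2}^2$. By Lemma~\ref{comp},
\[
\frac d{dt}\la\cM w,w\ra=\la(\Op(\dot m+2Wm)+A)w,w\ra+2\Re\la\cM w,i\cL w\ra,\qquad A\in\cR^{1,-2+\gamma}.
\]
Since $\e\ll\delta$, \eqref{sub1} yields
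\[
-(\dot m+2Wm)=m(\dot G-2\dot\phi-2W)\gtrsim\delta r^{-2\delta}\ell^{-1}+e^{-2B}R(\ell+R)^{-2}.
\]
Apply Lemma~\ref{garding} with $d=1$, $l=-1$, and integrate in time.
\end{proof}

From now on $M$ is fixed.

\section{The half wave decomposition}\label{half}

The following theorem is proved in the remaining sections. Here we show that it implies the results of the introduction.

\begin{theorem}\label{hw}
Assume \eqref{L} and \eqref{ray}. If $w$ is regular on $I\ni t_0$ and $\cL w=f_1+f_2$, then
\[
\|w\|_X+c_B\|w\|_{\cS}\le C\|f_1\|_Y+C_B\big(\|w(t_0)\|_{L^2}+\|f_2\|_{L^1L^2+\cS^*}\big).
\]
The constants are independent of $I$, and $C$ is also independent of $B$ and of the pairs.
\end{theorem}

\subsection*{The first order system}
Put
\[
\kappa=-a^{00},\quad\beta^j=a^{0j}/a^{00},\quad g^{jl}=a^{jl}+\kappa\beta^j\beta^l,\quad\tilde b^0=b^0/\kappa,\quad\tilde b^j=b^j-b^0\beta^j.
\]
Let $\pi=\kappa(D_t+\beta^jD_j)u$ and $U=(u,\pi)$. Then $(D_t+\mathcal A)U=(0,-Pu)$, where
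\[
\mathcal AU=\big(\beta^jD_ju-\kappa^{-1}\pi,\ \ D_j(\beta^j\pi-g^{jl}D_lu)-\tilde b^jD_ju-\tilde b^0\pi-cu\big).
\]

To form symbols, we multiply $a-a_\circ$ and $b$ by a cutoff in $|x||\xi|/M$ which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. We keep the same names for the resulting coefficients. With $\nu=(\kappa g^{jl}\xi_j\xi_l)^{1/2}$, set
\[
\mathbf A_1=\begin{pmatrix}\beta\cdot\xi&-1/\kappa\\-\nu^2/\kappa&\beta\cdot\xi\end{pmatrix},\qquad
\mathbf A_0=\frac i2\operatorname{div}\beta\begin{pmatrix}1&0\\0&-1\end{pmatrix}-\begin{pmatrix}0&0\\\tilde b^j\xi_j&\tilde b^0\end{pmatrix}.
\]

\begin{lemma}\label{para}
The operator $\mathcal A-\Op(\mathbf A_1+\mathbf A_0)$ maps $X^{s+1}\times X^s$ to $Y^{s+1}\times Y^s$ with norm $O(\e)$. The norms of $\nabla u$ and $(D_xu,\pi)$ are equivalent in $\dot H^s$ and in $|D_x|^{-s}\cS$.
\end{lemma}

\begin{proof}
Consider first the blocks where the input and output frequencies are comparable to $\lambda$. For $\lambda|x|\gg M$, the Weyl symbol of $\mathcal A$ is $\mathbf A_1+\mathbf A_0$ up to the terms $\nabla^2g$ and $c$, which have relative size $\e r^{-2}$. For $\lambda|x|\lesssim M$, the perturbation of the flat operator has the same relative size after convolution with the kernels of the projections. This uses only the local integrability of $|x|^{-1}$, and that of $|x|^{-2}$ when $n\ge3$. By Lemma~\ref{comp}, these blocks form an operator in $\e\cR^{1,-2}$ acting on $(|D_x|u,\pi)$.

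In the other blocks, let $\lambda$ be the larger frequency and $\mu\ll\lambda$ the smaller. Only the part of each coefficient at frequency $\approx\lambda$ contributes. By \eqref{coeff} it is $O(\e\lambda^d\la\lambda x\ra^{-2})$, with $d=0,1,2$ for $a,b,c$ respectively. Lemma~\ref{off} then gives the following bounds.
\[
\begin{array}{c|c|c|c}
&\text{mapping}&\text{low to high}&\text{high to low}\\\hline
a&X^s\to Y^{s+1}&\e(\mu/\lambda)^{s_n-\gamma-s}&\e(\mu/\lambda)^{s_n-\gamma+s+1}\\
b&X^s\to Y^s&\e(\mu/\lambda)^{s_n-\gamma-s}&\e(\mu/\lambda)^{s_n-\gamma+s}\\
c&X^{s+1}\to Y^s&\e(\mu/\lambda)^{s_n-\gamma-s-1}&\e(\mu/\lambda)^{s_n-\gamma+s}
\end{array}
\]
For small $\gamma$, all the exponents which occur are positive by \eqref{srange}.

For the last claim we need multiplication by $\kappa^{\pm1}$ and $\beta^j$ to be bounded. This follows from the $L^q$ bounds in Lemma~\ref{off}, since
\[
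-\min(2,n/q')<s-\rho<\min(2,n/q).\qedhere
\]
\end{proof}

\subsection*{Diagonalization}
The eigenvalues of $\mathbf A_1$ are $h^\pm=\beta\cdot\xi\pm\nu/\kappa$. The left and right eigenvectors are
\[
\be_\pm=(\nu^{1/2},\mp\nu^{-1/2}),\qquad\bff_\pm=(\mp\nu^{-1/2},\nu^{1/2})^T.
\]
For any first order derivative $\partial$, they satisfy
\begin{equation}\label{eig}
\be_\pm\bff_\pm=\mp2,\qquad\be_\mp\bff_\pm=0,\qquad(\partial\be_\pm)\bff_\pm=0.
\end{equation}
By Lemma~\ref{comp}, up to terms of relative size $\e r^{-2}$,
\[
\Op(\be_\pm)(D_t+\Op(\mathbf A_1+\mathbf A_0))=(D_t+\Op(h^\pm))\Op(\be_\pm)+\Op(\mathbf d_\pm),
\]
where
\[
\mathbf d_\pm=i\partial_t\be_\pm+\be_\pm\mathbf A_0+\tfrac1{2i}\{\be_\pm,\mathbf A_1\}-\tfrac1{2i}\{h^\pm,\be_\pm\}.
\]
Write $\mathbf d_\pm=d_\pm\be_\pm+d'_\pm\be_\mp$, with $d_\pm,d'_\pm\in\e S_1^{1,-1}$.

To find $d_\pm$, multiply by $\bff_\pm$. By \eqref{eig}, the first term, the last term, and the diagonal entries of $\mathbf A_1$ contribute nothing. The two entries $\operatorname{div}\beta$ cancel. The off-diagonal entries of $\mathbf A_1$ contribute a multiple of
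\[
\nu^{-2}\{\nu,\nu^2/\kappa\}-\{\nu,1/\kappa\}=0.
\]
Only $b$ remains, and we obtain
\[
d_\pm=\frac{\tilde b^j\xi_j\mp\nu\tilde b^0}{\pm2\nu}=\frac{b^\alpha\xi_\alpha}{2a^{0\alpha}\xi_\alpha}\bigg|_{\xi_0=-h^\pm}.
\]

The term $d'_\pm$ is removed by a normal form correction. Define
\[
w^\pm=|D_x|^{s+\frac12}\Op\Big(\be_\pm+\frac{d'_\pm}{h^\pm-h^\mp}\,\be_\mp\Big)U.
\]
The coefficient of the correction lies in $\e S_1^{0,-1}$. By Lemma~\ref{comp} with $j=1$, the correction adds $-d'_\pm\be_\mp$ to $\mathbf d_\pm$, again up to terms of relative size $\e r^{-2}$. Commuting with $|D_x|^{s+\frac12}$ and using Lemma~\ref{para}, we get
\begin{equation}\label{hweq}
\big(D_t+\Op(h^\pm+h_0^\pm)\big)w^\pm=f^\pm+E^\pm,\qquad h_0^\pm=d_\pm+i\big(s+\tfrac12\big)\{h^\pm,\log|\xi|\}.
\end{equation}
Here $f^\pm$ is the image of $|D_x|^sPu$ under an operator in $\cR^{0,0}$, and
\[
\|E^\pm\|_Y\lesssim\e\|U\|_{X^{s+1}\times X^s}.
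\]
The map $(|D_x|^{s+1}u,|D_x|^s\pi)\mapsto(w^+,w^-)$ is a constant invertible matrix plus an operator in $\e\cR^{0,0}$. It is therefore invertible on $L^2$, $X$ and $\cS$.

The integral of $\Im h_0^\pm$ along a Hamilton curve of $h^\pm$ in $|x||\xi|\ge2M$ is exactly \eqref{amp}. The operator with the plus sign has the form \eqref{L}. So does the other one, up to an overall sign, after the change $t\to-t$.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i). We first check that $w^\pm$ are regular when $u$ is a test function. Lemma~\ref{off} shows that $\pi\in L^2H^{s+1/2}$, since $s+\frac12<\min(2,\frac n2)$. It also shows that the part of $Pu$ at frequencies $\ge1$ lies in $Y^s$. The rest of $Pu$ lies in $L^1\dot H^s$.

Now apply Theorem~\ref{hw} to \eqref{hweq}. The constant $C$ there is independent of $B$, so the terms $E^\pm$ are absorbed for small $\e$. We obtain
\begin{equation}\label{full}
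\||D_x|^s(D_xu,\pi)\|_{X\cap\cS}\lesssim\|\nabla u(t_0)\|_{\dot H^s}+\||D_x|^sPu\|_{Y+L^1L^2+\cS^*}.
\end{equation}
By Lemma~\ref{para} this gives (iii). Statement (ii) is a special case of (iii).

Assume (ii) and fix a ray over $[t_0,t_1]$, lying in $|x|\ge3R_0$. Changing the sign of $(\xi_0,\xi)$ does not affect \eqref{amp}, so we may suppose that $\xi_0=-h^+$. Cut off $a-a_\circ$, $b$ and $c$ near $x=0$. This gives an operator $\tilde P$ with a $C^{1,1}$ metric, equal to $P$ for $|x|\ge R_0$. Let $(x^0,\xi^0)=(x(t_0),\xi(t_0))$ and $0\ne\varphi\in C_0^\infty$, and solve $\tilde Pu_\lambda=0$ with
\[
U_\lambda(t_0)=\lambda^{\frac n4-s-\frac12}e^{i\lambda\xi^0\cdot x}\varphi(\lambda^{\frac12}(x-x^0))\,\bff_+(t_0,x^0,\lambda\xi^0).
\]

On $[t_0,t_1]$ these solutions are supported in a fixed compact set. By the standard local energy estimates they are $O(\lambda^{s'-s})$ in $H^{s'+1}\times H^{s'}$, for all $s'$ near $s$. Hence, as $\lambda\to\infty$, the semiclassical measures \cite{Ge} of $w^\pm_\lambda(t)$ at scale $\lambda$ carry all of their $L^2$ mass. Call these measures $\mathfrak m_t^\pm$.

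For $\tilde P$ the errors $E^\pm$, restricted to frequencies $\approx\lambda$, tend to zero in $L^1L^2$, because the coefficients are regular at the origin. Testing \eqref{hweq} with symbols $e(x,\xi/\lambda)$ and using Lemma~\ref{comp} gives
\[
\partial_t\mathfrak m^\pm+\{h^\pm,\mathfrak m^\pm\}=2(\Im h_0^\pm)\,\mathfrak m^\pm.
\]
The vector field is locally Lipschitz. Therefore $\mathfrak m^-=0$, and $\mathfrak m_t^+$ is a point mass on the ray, of size proportional to $\exp(2\int_{t_0}^t\Im h_0^+)$.

Let $\chi(x)$ vanish for $|x|\le R_0$ and equal $1$ for $|x|\ge2R_0$. The measures do not meet the support of $\nabla\chi$, so $P(\chi u_\lambda)=[\tilde P,\chi]u_\lambda\to0$ in $L^1\dot H^s$. By Friedrichs' lemma, (ii) applies to $\chi u_\lambda$. Using it with initial time $t_0$, and then with initial time $t_1$, bounds \eqref{amp} from both sides, independently of the ray.
\end{proof}

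\begin{proof}[Proof of Corollary~\ref{cor}]
In case (a) the amplification is zero. For (b), note that $\frac d{dt}(x\cdot\xi/|\xi|)\ge\frac12$ along rays with $\xi_0=-h^+$. So a ray spends time $O(2^j)$ in $A_j$. Along it, $|\xi_0|\approx|\xi|$ and $|\frac d{dt}\log|\xi_0||\lesssim|\partial_ta|$. Hence both terms in \eqref{amp} are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose a small nonzero $\chi\in C_0^\infty(1,2)$ with $\chi\ge0$, and $\varphi\in C_0^\infty(\R)$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Set
\[
a=\operatorname{diag}\big(-1,(1+f)^2,\dots,(1+f)^2\big),\qquad f=\sum_{j\ge0}\alpha_j\chi(2^{-j}|x|)\,\varphi(2^{-j}(t-|x|)).
\]
Then $\e_j\le\alpha_j$ and $h^+=(1+f)|\xi|$. Since $f=0$ on the cone $t=|x|$, there is a ray $x=t\omega$, $\xi=|\xi|\omega$ on which
\[
\frac d{dt}\log|\xi|=\sum_j\alpha_j2^{-j}\chi(2^{-j}t).
\]
The integral of the right side diverges. So (i) fails, and hence so does (ii).
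\end{proof}

\section{Parametrices and Strichartz estimates}\label{pse}

A \emph{cell} is a pair $k=(R,\lambda)$ with $\Lambda=R\lambda\ge1$. We write
\[
|k-k'|=|\log_2(R/R')|+|\log_2(\lambda/\lambda')|.
\]
For each $\lambda$ choose a partition $\sum_R\chi_k(x)^2=1$. Here $\chi_k$ is supported in $R/2\le|x|\le2R$, or in $|x|\le2R$ if $\Lambda=1$. The operators $Q_k=S_\lambda\chi_k$ satisfy $\sum Q_kQ_k^*=I$.

Given a pair, let $\|g\|_k=\lambda^\rho\|g\|_{L^{p'}L^{q'}}$. For a finite family $g=(g_k)$ with compact support in time, let $\|g\|^2=\sum\|g_k\|_k^2$ and $Qg=\sum Q_kg_k$. We use the same convention for other families of operators. Since $p,q\ge2$, for $p<\infty$ we have
\begin{equation}\label{cells}
\sum_k\|Q_k^*f\|_k^2\lesssim\|f\|_{\cS^*}^2,\qquad\|w\|_{\cS}\lesssim\sup_{\|g\|\le1}\Big|\int\la w,Qg\ra\,dt\Big|.
\end{equation}
We single out one pair $(p_*,q_*)$. It is $(2,\frac{2(n-1)}{n-3})$ if $n\ge4$, and $p_*=q_*=\frac{2(n+1)}{n-1}$ if $n=2,3$.

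In the next proposition, $V$ solves the equation for a short time. It leaves outgoing and incoming sources $F^\pm$, which $K^\pm$ propagates forward and backward in time. Primes denote the same operators constructed for either $\cL$ or $\cL^*$, and $F'$ may carry either sign. The ray condition \eqref{ray} is not assumed.

\begin{proposition}\label{param}
For $\cL$ as in \eqref{L} there are linear operators $V_k,F_k^\pm,K_k^\pm$ with the following properties, for all pairs and all multipliers $\cM$.

(i) (Errors.) We have
\[
\cL Vg+F^+g+F^-g=Qg+E,\qquad\cL K^\pm g=F^\pm g+E^\pm,
\]
\[
\|E\|_Y+\|E^\pm\|_Y+\|Vg\|_X+\|K^\pm g\|_X\lesssim\|g\|.
\]
The functions $Vg$ and $K^\pm g$ are regular on compact intervals, and $K^\pm g=0$ when $\mp t$ is large.

(ii) (Short time bounds.) We have $\|Vg\|_{\cS}\lesssim\|g\|$ and
\[
\Big|\int\la F^\pm g,V'g'\ra\,dt\Big|\lesssim\|g\|\|g'\|.
\]

(iii) (Sources.) The function $F_k^\pm g$ vanishes if $\Lambda<4L^2$. It has frequency $\approx\lambda$, and
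\[
\|\la x/R\ra\cM F_k^\pm g\|_{L^2L^2}\lesssim R^{-1/2}\|g\|_k.
\]

(iv) (Decay between cells.) Let $\cG_{k,k'}=\int\la\cM K_k^\pm g,F'_{k'}g'\ra\,dt$. Then
\[
|\cG_{k,k}|\lesssim\|g\|_k\|g'\|_k.
\]
If both pairs are $(p_*,q_*)$, then for some $\theta_0>0$,
\begin{equation}\label{gain}
|\cG_{k,k'}|\lesssim2^{-\theta_0|k-k'|}\|g\|_k\|g'\|_{k'}.
\end{equation}
\end{proposition}

We postpone the construction and first deduce the half wave theorem.

\begin{proof}[Proof of Theorem~\ref{hw}]
Implicit constants here may depend on $B$.

\emph{Step 1: decay for all pairs.} Apply \eqref{en} to $K_k^+g$, with $R$ replaced by any $R'$ and with $t_0$ very negative. Since $1_{t<t_1}\cM$ is a multiplier, (i) and the bound for $\cG_{k,k}$ show that the right side is $O(\|g\|_k^2)$. Thus
\[
\|\la x/R'\ra^{-1}S_\mu K_k^+g\|_{L^2L^2}\lesssim R'^{1/2}\|g\|_k,\qquad\mu R'\ge1.
\]
The same holds for $K_k^-$ by time reversal. Together with (iii), this gives $|\cG_{k,k'}|\lesssim\|g\|_k\|g'\|_{k'}$ for all cells and any two pairs.

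We interpolate this bound with \eqref{gain}. The range of $1/p$ is $[0,\frac12]$ for $n\ge4$, with $1/p_*=\frac12$. For $n=2,3$ it is a half-open interval containing $1/p_*$ in its interior. In either case, every $(1/p_1,1/p_2)$ with nonzero entries is a convex combination of $(1/p_*,1/p_*)$, taken with positive weight, and another allowed point. So \eqref{gain} holds for any two pairs with $p_1,p_2<\infty$, with a smaller $\theta_0$. By Schur's test,
\begin{equation}\label{gram}
\Big|\int\la\cM K^\pm g,F'g'\ra\,dt\Big|\lesssim\|g\|\|g'\|.
\end{equation}

\emph{Step 2: bounds for the parametrix.} Let the pairs have $p<\infty$. By \eqref{en}, (i) and \eqref{gram}, we get $\|K^\pm g\|_{L^\infty L^2}\lesssim\|g\|$. Next use (i) for $\cL^*$ and integrate by parts:
\[
\int\la K^\pm g,Qg'\ra\,dt=\int\la F^\pm g+E^\pm,V'g'\ra+\la K^\pm g,F'^+g'+F'^-g'-E'\ra\,dt.
\]
There are no boundary terms, because $V'g'$ decays exponentially in time by its construction in Section~\ref{constr}. By (i), (ii) and \eqref{gram}, the right side is $O(\|g\|\|g'\|)$. Hence $K=V+K^++K^-$ satisfies
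\begin{equation}\label{K}
\|Kg\|_{L^\infty L^2\cap X\cap\cS}+\|\cL Kg-Qg\|_Y\lesssim\|g\|.
\end{equation}

\emph{Step 3: conclusion.} Suppose first that $f_2$ is measured in $L^1L^2$. Proposition~\ref{energy} and its time reversal give the theorem for $\cS=L^\infty L^2$, with $C$ independent of $B$. For the other pairs, use \eqref{K} for $\cL^*$ and integrate by parts over $I$:
\[
\Big|\int_I\la w,Qg'\ra\,dt\Big|\lesssim\big(\|w\|_{L^\infty L^2\cap X}+\|\cL w\|_{Y+L^1L^2}\big)\|g'\|.
\]
By \eqref{cells} this bounds $\|w\|_{\cS}$.

Finally, suppose that $f_2$ also has a part $f\in\cS^*$, with $p<\infty$. Since $w$ is regular, $f\in Y+L^1L^2$. Take $g_k=Q_k^*f$ for $k$ in a finite set, and apply the previous case to $w-Kg$. As the set increases, $Qg\to f$ in $Y+L^1L^2$, while $\|g\|\lesssim\|f\|_{\cS^*}$. Now \eqref{K} finishes the proof.
\end{proof}

\section{Phase space bounds for a single step}\label{wp}

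From now on, $C$ and $\lesssim$ denote constants independent of $L$. The constants in $\lesssim_L$ may depend on $L$, on the pairs and on the multiplier. We assume $\e\le L^{-10}$.

Fix a cell $k=(R,\lambda)$ with $\Lambda\ge L^2$, and put
\[
\sigma=\sigma_k=(LR/\lambda)^{1/2},\qquad\text{so that}\qquad\lambda^{-1}\ll\sigma\ll R.
\]
Let $\varphi_\lambda(\xi)=\lambda\varphi(\xi/\lambda)$, where $\varphi$ is smooth and equals $|\xi|$ for $|\xi|\ge2^{-6}$. Choose a cutoff which equals $1$ on $\{|x|\ge2^{-10}R,\ 2^{-5}\le|\xi|/\lambda\le2^5\}$ and is supported where $|x|\gtrsim R$ and $|\xi|\approx\lambda$. Multiply $h-|\xi|$ and $h_0$ by it, and call the results $h'$ and $h_0'$.

Decompose $h'=h_1'+\sum_{\mu\ge2}h'_\mu$, where $h'_1$ has $x$-frequency $\lesssim1/\sigma$ and $h'_\mu$ has $x$-frequency $\approx\mu/\sigma$. Let $h_0''$ be the part of $h_0'$ at $x$-frequency $\lesssim1/\sigma$. By \eqref{L},
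\begin{gather}
|\partial_x^\alpha\partial_\xi^\beta h'_\mu|\lesssim\e LR^{-1}\mu^{|\alpha|-2}\sigma^{-|\alpha|}\lambda^{-|\beta|},\qquad\mu\ge2,\label{rough}\\
|\partial_\xi^\beta(h_0'-h_0'')|\lesssim R^{-1}\Lambda^{-1/2}\lambda^{-|\beta|}.\label{h0}
\end{gather}
For $\Re z\le1$ define the analytic family
\[
H^\flat=(\varphi_\lambda+h_1')^w,\qquad H^z=H^\flat+\Big(h_0''+\sum_{\mu\ge2}\mu^zh'_\mu\Big)^w.
\]
Thus $H^0$ is a local model for $\Op(h+h_0)$, and $H^z$ becomes smoother as $\Re z$ decreases.

Let $U^\flat(t,t')$ and $U^z(t,t')$ be the propagators of $D_t+H^\flat$ and $D_t+H^z$. We use them only for $|t-t'|\le2LR$. The first is unitary, and \eqref{rough} gives
\begin{equation}\label{close}
\|H^z-H^\flat\|_{L^2\to L^2}\lesssim\e L/R,\qquad\|U^z-U^\flat\|_{L^2\to L^2}\lesssim\e L^2.
\end{equation}
The Hamilton flow $\Phi(t,t')$ of $\varphi_\lambda+h_1'$ satisfies
\begin{equation}\label{flow}
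|\xi_t-\xi_{t'}|\lesssim\e L\lambda,\qquad|x_t-x_{t'}-(t-t')\nabla\varphi_\lambda(\xi_{t'})|\lesssim\e L^2R.
\end{equation}

Fix a Schwartz function $\psi$ whose Fourier transform is supported in the unit ball. For $Z=(x,\xi)$ put
\[
\psi_Z^\sigma(y)=\sigma^{-n/2}e^{i\xi\cdot(y-x)}\psi((y-x)/\sigma),\qquad T_\sigma w(Z)=\la w,\psi^\sigma_Z\ra.
\]
We normalize $\psi$ so that $T_\sigma$ is an $L^2$ isometry. Distances are measured by $d_\sigma(Z,Z')=|x-x'|/\sigma+\sigma|\xi-\xi'|$.

Call a pseudodifferential operator \emph{$\sigma$-smooth} if its symbol satisfies $|\partial_x^\alpha\partial_\xi^\beta e|\lesssim\sigma^{|\beta|-|\alpha|}$. For such an operator $A$, the kernel of $T_\sigma AT_\sigma^*$ decays rapidly in $d_\sigma$ away from the diagonal and away from the support of the symbol \cite{Tps}.

The next lemma is due to Koch and Tataru \cite{KoT,Tps}. We recall its proof to show that the constants do not depend on $L$.

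\begin{lemma}\label{packet}
Let $N=20n$. There is $N_1=N_1(n)$ such that, for $U=U^\flat$ and for $U=U^z$ with $\Re z=-N_1$,
\[
|\la U(t,t')\psi_Z^\sigma,\psi^\sigma_{Z'}\ra|\lesssim\la d_\sigma(Z',\Phi(t,t')Z)\ra^{-N}.
\]
In the variables $(x/\sigma,\sigma\xi)$, the differential of $\Phi(t,t')$ is within $O(\e L^2)$ of that of the flow of $\varphi_\lambda$. For $U^\flat$ and $\lambda|t-t'|\ge1$, both statements also hold with $\sigma=(|t-t'|/\lambda)^{1/2}$.
\end{lemma}

\begin{proof}
Take $\sigma$ as the unit of length and $\lambda\sigma^2$ as the unit of time, so that $|t-t'|\le2$. The symbol $e$ of $H^\flat$ then has bounded derivatives of order at least two, and $h_1'$ contributes $O(\e L^2)$ to them. With \eqref{flow}, the linearized Hamilton equations give the claim about $\Phi$. By \eqref{rough}, the symbol $e_0$ of $H^z-H^\flat$ has bounded derivatives up to order $N_1$.

Let $Z_t=\Phi(t,t')Z$, and let $\mathcal Z$ be the vector of operators $(x,D_x)-Z_t$. The commutator of $D_t+H^z$ with a component of $\mathcal Z$ has Weyl symbol $\pm i(\partial e-\partial e(Z_t)+\partial e_0)$. By Taylor's formula it equals $A\cdot\mathcal Z+A'$, where the symbols of $A$ and $A'$ have bounded derivatives. By induction, the commutator with $\mathcal Z^\alpha$ is a sum of terms $A\mathcal Z^{\alpha'}$ with $|\alpha'|\le|\alpha|$.

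For $N_1$ large, the Calder\'on--Vaillancourt theorem and Gronwall's inequality give $\|\mathcal Z^\alpha U\psi_Z\|_{L^2}\lesssim1$ for $|\alpha|\le N$. The function $\psi_{Z'}$ obeys the same bounds with center $Z'$. The decay of the inner product follows.
\end{proof}

We shall follow waves which are concentrated near a graph over the frequency variable. Let $\Gamma:\R^n\to\R^n$ satisfy $\Lip\Gamma\lesssim\sigma^2$. We say that $w$ is a \emph{$(\sigma,\Gamma)$-atom} if
\[
|T_\sigma w(x,\xi)|\le\sigma^{-n/2}\la(x-\Gamma(\xi))/\sigma\ra^{-n-1}.
\]

\begin{lemma}\label{atom}
The following hold up to constant multiples independent of $L$.

(a) The Dirac mass $\delta_y$ is an atom with $\Gamma\equiv y$, and $\sigma$-smooth operators preserve $(\sigma,\Gamma)$-atoms.

(b) A $(\sigma,\Gamma)$-atom is a $(\sigma',\Gamma)$-atom whenever $\sigma'\gtrsim\sigma$, however large $\sigma'/\sigma$ is.

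(c) For $U$ and $\sigma$ as in Lemma~\ref{packet}, the operators $U(t,t')$ and $U(t',t)^*$ map $(\sigma,\Gamma)$-atoms to $(\sigma,\Gamma')$-atoms, where
\[
\Gamma'=(t-t')\nabla\varphi_\lambda+\Upsilon,\qquad\Lip\Upsilon\le2\Lip\Gamma+C\e L^2\sigma^2.
\]

(d) Let $w,w'$ be atoms at a scale $\sigma\ge16/\lambda$, with graphs $\Gamma,\Gamma'$. Suppose that one of them has frequency support in $\lambda/8\le|\xi|\le8\lambda$. Suppose also that for $|\xi|\ge\lambda/16$,
\[
\Gamma-\Gamma'=\tau\xi/|\xi|+\Upsilon,\qquad\Lip\Upsilon\le|\tau|/(32\lambda).
\]
Then $|\la w,w'\ra|\lesssim\lambda^n(\sigma/|\tau|)^{n-1}$.
\end{lemma}

\begin{proof}
The weight $\la(x-\Gamma(\xi))/\sigma\ra$ is comparable to one plus the $d_\sigma$ distance to the graph. So (a) follows from the kernel bounds.

For (b), we have
\[
|\la\psi^\sigma_{y,\zeta},\psi^{\sigma'}_{x,\xi}\ra|\lesssim(\sigma/\sigma')^{n/2}\la(x-y)/\sigma'\ra^{-N},
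\]
and this inner product vanishes unless $|\xi-\zeta|\lesssim1/\sigma$. In that range $|\Gamma(\xi)-\Gamma(\zeta)|\lesssim\sigma$. Writing $T_{\sigma'}=T_{\sigma'}T_\sigma^*T_\sigma$, we get
\begin{align*}
|T_{\sigma'}w(x,\xi)|&\lesssim\sigma'^{-n/2}\sigma^{-n}\int\Big\la\frac{x-y}{\sigma'}\Big\ra^{-N}\Big\la\frac{y-\Gamma(\xi)}\sigma\Big\ra^{-n-1}dy\\
&\lesssim\sigma'^{-n/2}\Big\la\frac{x-\Gamma(\xi)}{\sigma'}\Big\ra^{-n-1}.
\end{align*}

For (c), let $(x',\xi')=\Phi(t,t')(\Gamma(\xi),\xi)$. By Lemma~\ref{packet} and \eqref{flow},
\[
d\xi'=(I+O(\e L^2))\,d\xi,\qquad dx'=d\Gamma+(t-t')\nabla^2\varphi_\lambda(\xi')\,d\xi'+O(\e L^2\sigma^2)\,d\xi.
\]
So $\xi\mapsto\xi'$ is a bi-Lipschitz bijection, and the image is a graph of the stated form. Since $\Phi$ is bi-Lipschitz for $d_\sigma$ and preserves volume, the kernel bound in Lemma~\ref{packet} proves (c).

For (d), integrating in $x$ gives
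\[
|\la w,w'\ra|\lesssim\int_{\lambda/16\le|\xi|\le16\lambda}\la(\Gamma(\xi)-\Gamma'(\xi))/\sigma\ra^{-n-1}d\xi.
\]
On each sphere $|\xi|=\mathrm{const}$, the increment of $\Gamma-\Gamma'$ is at least $|\tau|/2$ times that of $\xi/|\xi|$. The angular integral is therefore $O((\sigma/|\tau|)^{n-1})$.
\end{proof}

\begin{lemma}\label{local}
On time intervals of length $R$, and uniformly for $\Re z\le1$, the propagator $U^z$ satisfies the homogeneous, dual and retarded Strichartz estimates, with a factor $\tS_\lambda$ next to each $L^q$ or $L^{q'}$ norm.
\end{lemma}

\begin{proof}
We claim that
\[
\|\tS_\lambda U^\flat(t,t')\tS_\lambda\|_{L^1\to L^\infty}\lesssim\lambda^n\la\lambda(t-t')\ra^{-\frac{n-1}2}.
\]
For $\lambda|t-t'|\le256$ this is Bernstein's inequality. Otherwise apply Lemma~\ref{atom}(a),(c),(d) with $\sigma=(|t-t'|/\lambda)^{1/2}$. By \cite[Theorem 1.2]{KT}, this decay and unitarity give the three estimates for $U^\flat$. They pass to $U^z$ by Duhamel's formula and \eqref{close}.
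\end{proof}

\section{The parametrix construction}\label{constr}

It remains to prove Proposition~\ref{param}. We construct the operators with the plus sign. Those with the minus sign are obtained by time reversal.

\subsection*{Definition of the operators}
Let $\cos=x\cdot\xi/(|x||\xi|)$. We use three cutoffs, adapted to the scales $R$ and $\lambda$. The first two are quantized with the Fourier multiplier on the left, so that their ranges are localized in frequency.
\begin{itemize}
\item Split $Q_k=Q_k^++Q_k^-$, where the symbol of $Q_k^\pm$ is supported in $\pm\cos\ge-\frac14$.
\item Let $\Pi_k$ have symbol $S_\lambda(\xi)^2\chi(x/R,\xi/|\xi|)$. Here $\chi=1$ on $\{\frac14\le|x|\le4,\ \cos\ge-\frac12\}$, and $\chi$ is supported in $\{\frac18\le|x|\le8,\ \cos\ge-\frac34\}$.
\item Let $\Pi_k'=\tS_\lambda\chi'(x)\tS_\lambda$. Here $\chi'=1$ for $R/32\le|x|\le4LR$, and $\chi'$ is supported in $R/64\le|x|\le8LR$.
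\end{itemize}

Suppose that $\Lambda\ge4L^2$. A \emph{path} is a sequence of cells $k_i=(R_i,\lambda_i)$ with
\[
k_0=k,\qquad R_i=L^{i-1}R,\qquad\tfrac14\le\lambda_i/\lambda_{i-1}\le4\qquad(i\ge1).
\]
There are $5^i$ paths of length $i$, and $\Lambda_i=R_i\lambda_i\gtrsim(L/4)^{i-1}\Lambda$.

The step lengths are $T_0=R/L^2$ and $T_i=LR_i$ for $i\ge1$. The cutoffs are $J_0=Q_k^+$ and $J_i=\Pi_{k_i}$ for $i\ge1$. Let $U_i^z$ be the propagator of the cell $k_i$, and let $\sigma_i=\sigma_{k_i}$. Fix a smooth nonincreasing function $\vartheta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Starting from $f_0=g$, define
\begin{align*}
v_i(t)&=\sqrt{-1}\int_{t'<t}\vartheta\Big(\frac{t-t'}{T_i}\Big)U_i^z(t,t')J_if_i(t')\,dt',\\
f_{i+1}(t)&=-\frac1{T_i}\int_{t'<t}\vartheta'\Big(\frac{t-t'}{T_i}\Big)U_i^z(t,t')J_if_i(t')\,dt'.
\end{align*}
Then
\begin{equation}\label{step}
(D_t+H_i^z)v_i=J_if_i-f_{i+1}.
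\end{equation}
Taking $z=0$, we set
\[
V_k^+g=\Pi'_kv_0,\qquad F_k^+g=\sum_{\lambda_1}J_1f_1,\qquad K_k^+g=\sum_{i\ge1}\ \sum_{k_1,\dots,k_i}\Pi'_{k_i}v_i.
\]
Only finitely many terms are nonzero on a compact time interval.

For $\Lambda<4L^2$ these operators are defined to be zero, and we put $Q_k^0=Q_k$. For $\Lambda\ge4L^2$ we put $Q_k^0=(1-\Pi'_k)Q_k$. Finally,
\[
V_k=V_k^++V_k^-+V_k^0,\qquad V_k^0g(t)=\sqrt{-1}\int_{t'<t}e^{-\lambda(t-t')}Q_k^0g(t')\,dt'.
\]

\subsection*{$L^2$ bounds and errors}

\begin{lemma}\label{l2}
Let $\Re z\le1$. For $i\ge1$,
\begin{equation}\label{contract}
\|f_{i+1}\|_{L^2L^2}\le CL^{-1/2}\|f_i\|_{L^2L^2}.
\end{equation}
For $i\ge0$,
\begin{equation}\label{size}
R_i^{1/2}\|f_{i+1}\|_{L^2L^2}+R_i^{-1/2}\|v_i\|_{L^2L^2}\lesssim_LC^i\|g\|_k.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flow}, a trajectory starting in the support of $J_i$ lies in $|x|\ge|t-t'|/2$ once $|t-t'|\ge32R_i$. Since $\sigma_i\le R_i$, Lemma~\ref{packet} gives
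\[
\|J_i^*U_i^\flat(t,t')J_i\|_{L^2\to L^2}\lesssim\la(t-t')/R_i\ra^{-2}.
\]
A $TT^*$ argument then shows that for $f$ supported in $[t-2T_i,t]$,
\[
\Big\|\int U_i^\flat(t,t')J_if(t')\,dt'\Big\|_{L^2}\lesssim R_i^{1/2}\|f\|_{L^2L^2}.
\]
By \eqref{close} the same holds for $U_i^z$, because $\e L^2T_i^{1/2}\le R_i^{1/2}$. Squaring and integrating in $t$ gives \eqref{contract}.

For $i=0$, \eqref{size} follows from the dual estimate in Lemma~\ref{local}. The time intervals are summed using $p'\le2$. For $i\ge1$ it follows from \eqref{contract} and the bound $\|v_i\|_{L^2L^2}\lesssim T_i\|f_i\|_{L^2L^2}$.
\end{proof}

Put $\theta=1/(N_1+1)$. It depends only on $n$, so we may assume that $\gamma\le\theta/2$.

\begin{lemma}\label{err}
For $z=0$,
\[
\cL\Pi'_{k_i}v_i=\Pi'_{k_i}J_if_i-\sum_{\lambda_{i+1}}J_{i+1}f_{i+1}+E_i,
\]
where $E_i$ has frequency $\approx\lambda_i$ and
\begin{equation}\label{Ei}
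\|\la x/R_i\ra E_i\|_{L^2L^2}\lesssim_LC^iR_i^{-1/2}\Lambda_i^{-\theta}\|g\|_k.
\end{equation}
For $i\ge1$ the same holds with $\Pi'_{k_i}J_i$ replaced by $J_i$.
\end{lemma}

\begin{proof}
Write $\Pi'=\Pi'_{k_i}$. By \eqref{step}, $E_i=\mathcal Cv_i-\mathcal Df_{i+1}$, where
\[
\mathcal C=\Op(h+h_0)\Pi'-\Pi'H_i^0,\qquad\mathcal D=\Pi'-\sum_{\lambda_{i+1}}J_{i+1}.
\]
By \eqref{flow}, for $0\le t-t'\le2T_i$ the trajectories from the support of $J_i$ stay in
\[
\{R_i/16\le|x|\le3LR_i,\ \lambda_i/3\le|\xi|\le3\lambda_i\}.
\]
Let $\Pi''$ be a cutoff which equals $1$ near this set and is supported well inside the region where the symbol of $\Pi'$ is $1$. For $T_i\le t-t'\le2T_i$ the trajectories also lie well inside the region where the symbol of $\sum J_{i+1}$ is $1$. For $i=0$ this is because they have barely moved. For $i\ge1$ it is because $R_{i+1}/2\le|x|\le3R_{i+1}$ and $\cos\ge\frac12$.

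Thus, in the respective time ranges, the trajectories are at $d_{\sigma_i}$ distance $\gtrsim_L\Lambda_i^{1/2}$ from the supports of $1-\Pi''$ and $\mathcal D$. For $\Re z=-N_1$, Lemma~\ref{packet} shows that $(1-\Pi'')U_i^zJ_i$ and $\la x/R_i\ra\mathcal DU_i^zJ_i$ have $L^2$ norms $\lesssim_L\Lambda_i^{-2}$. On that line we therefore have
\begin{equation}\label{leak}
R_i^{-1/2}\|(1-\Pi'')v_i\|_{L^2L^2}+R_i^{1/2}\|\la x/R_i\ra\mathcal Df_{i+1}\|_{L^2L^2}\lesssim_LC^i\Lambda_i^{-1}\|g\|_k.
\end{equation}
For $i=0$ we have inserted a slightly larger cutoff to the left of $J_0$. We have also used that $\|J_0g\|_{L^1L^2}\lesssim\Lambda^{1/2}\|g\|_k$ on intervals of length $R$, by the Bernstein and H\"older inequalities.

On the line $\Re z=1$, \eqref{leak} holds without the factor $\Lambda_i^{-1}$, by \eqref{size}. By the three lines theorem, it holds at $z=0$ with the factor $\Lambda_i^{-\theta}$.

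On the support of $\Pi'$, the symbol of $H_i^0$ equals $h+h_0$ up to the error \eqref{h0}. So, by Lemma~\ref{comp}, $\mathcal C$ is the quantization of a multiple of the Poisson bracket of $h$ with the symbol of $\Pi'$, up to an error of size $R_i^{-1}\Lambda_i^{-1/2}$. Its kernel decays rapidly for $|x|\gg LR_i$. The bracket vanishes near the support of $\Pi''$. Hence
\[
\|\la x/R_i\ra\mathcal C\|_{L^2\to L^2}\lesssim_LR_i^{-1},\qquad\|\la x/R_i\ra\mathcal C\Pi''\|_{L^2\to L^2}\lesssim_LR_i^{-1}\Lambda_i^{-1/2}.
\]
Together with \eqref{size} and \eqref{leak} at $z=0$, this proves \eqref{Ei}. The last claim holds because $\la x/R_i\ra(1-\Pi')J_i$ has norm $\lesssim_L\Lambda_i^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{param}(i)--(iii)]
Consider $V_k^0$ first, and rescale to $\lambda=1$. The kernel of $Q^0_k$ gives
\[
\|\la x\ra^2Q_k^0g\|_{L^{p'}L^2}\lesssim_L\Lambda^{-1}\|g\|_k.
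\]
By Young's inequality, $\la x\ra^2V_k^0g$ obeys the same bound in $L^2L^2\cap L^\infty L^2$. So does $\la x\ra^2(\cL V_k^0g-Q_k^0g)$. These functions have frequency $\approx1$. Summing in $\Lambda$, and using orthogonality in $\lambda$ and Bernstein's inequality, gives all the required bounds for $V^0$.

Next, sum the identities of Lemma~\ref{err} over all paths. The sum telescopes to the identities in (i). By \eqref{size} and \eqref{Ei},
\[
\|\Pi'_{k_i}v_i\|_X+\|E_i\|_Y\lesssim_LC^i(\Lambda_i^{-\delta}+\Lambda_i^{\gamma-\theta})\|g\|_k\lesssim_L10^{-i}\Lambda^{-\delta}\|g\|_k,
\]
provided $L$ is large in terms of $\delta$. For fixed $\Lambda$, fixed $i$ and fixed ratios $\lambda_j/\lambda_{j-1}$, these terms are almost orthogonal in $\lambda$. The remaining sums converge absolutely. This proves (i).

Lemma~\ref{local} gives $\|V_k^+g\|_{\cS}\lesssim_L\|g\|_k$. Here the smooth factor $\vartheta$ is removed by a Fourier expansion, and the time intervals are summed using $p_2'\le p_1$. For fixed $\lambda$ the functions $\chi'$ have overlap $O(\log L)$. As $p_1,q_1\ge2$, the sum over $k$ is controlled by the $\ell^2$ norm. This is the first bound in (ii). The second follows from \eqref{size} with $i=0$ and the bound
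\[
\|\Pi'_{k'}J_1\|_{L^2\to L^2}\lesssim_L2^{-2|k-k'|}.
\]
Part (iii) also follows from \eqref{size} with $i=0$.
\end{proof}

\subsection*{Decay between cells}

\begin{proof}[Proof of Proposition~\ref{param}(iv)]
The form $\cG_{k,k'}$ is the sum, over $i\ge1$, over paths and over $\lambda_1'$, of the values at $z=0$ of
\[
\cG_i(z)=\int\la\cM\Pi'_{k_i}v_i,J_1'f_1'\ra\,dt.
\]
Here $v_i$ is formed with the parameter $z$, and $f_1'$ is formed from $g'$ with the parameter $\bar z$. So $\cG_i$ is bounded and analytic for $\Re z\le1$. It vanishes unless $\lambda'\approx\lambda_i$. We normalize $\|g\|_k=\|g'\|_{k'}=1$.

\emph{Case 1: $R'\notin[2^{-12}R_i,2^{12}LR_i]$.} The spatial supports of $\Pi'_{k_i}$ and $J_1'$ are then at distance $\gtrsim\max(R_i,R')$. By \eqref{mult}, the operator $J_1'^*\cM\Pi'_{k_i}$ has norm $\lesssim_L(\lambda_i\max(R_i,R'))^{-3}$. With \eqref{size}, for all pairs,
\begin{equation}\label{far}
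|\cG_i(0)|\lesssim_LC^i\Lambda_i^{-1}2^{-|k_i-k'|}.
\end{equation}

\emph{Case 2: $2^{-12}R_i\le R'\le2^{12}LR_i$.} By \eqref{size}, for all pairs,
\begin{equation}\label{crude}
|\cG_i(z)|\lesssim_LC^i,\qquad\Re z\le1.
\end{equation}
If $k'=k$, this case occurs only for $i=1$. Together with \eqref{far}, this proves the bound for $\cG_{k,k}$.

Now let both pairs be $(p,q)=(p_*,q_*)$, let $i\ge2$, and let $\Re z=-N_1$. We claim that in Case 2,
\begin{equation}\label{smooth}
|\cG_i(z)|\lesssim_LC^iL^{-i/q}.
\end{equation}
Rescale to $\lambda=1$. Powers of $\lambda_i$ and $\lambda'$ can then be absorbed into $C^i$. Write $\cG_i=\int\la\mathcal Kg,g'\ra\,dt$.

The kernel of $\mathcal K$ vanishes unless the two times differ by at most $C_LR_i$. It is an integral over the intermediate times, against a measure of mass at most one, of the numbers $\la w,w'\ra$, where
\[
w=J_iU_{i-1}J_{i-1}\cdots U_0J_0\,\delta_y,\qquad w'=U_i^*\,\Pi'_{k_i}\cM J_1'U_0'J_0'\,\delta_{y'}.
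\]
Here $U_j$ acts for a time $\tau_j\in[T_j,2T_j]$ when $j<i$, and $U_i$ acts for a time $\tau_i\in[0,2T_i]$. The propagator $U_0'$ acts, in either direction, for a time at most $2R'/L^2\lesssim R_i/L$.

We show by induction that $U_jJ_j\cdots U_0J_0\delta_y$ is $C^{j+1}$ times a $(\sigma_j,\Gamma_j)$-atom, with
\[
\Gamma_j=\tau_j\nabla\varphi_{\lambda_j}+\Upsilon_j,\qquad\Lip\Upsilon_j\le C_1\sigma_j^2/L.
\]
Each step applies Lemma~\ref{atom}(b), (a) and (c), in that order. For $j=0$ we have $\Lip\Gamma_0\lesssim L^{-3}\sigma_0^2$ and $\sigma_1\approx\sigma_0$. For $j\ge1$ and $L\ge C_1$, we have $\Lip\Gamma_j\le C_2\sigma_j^2$, with $C_2$ independent of $C_1$. Also $\sigma_{j+1}^2\ge L\sigma_j^2/4$. So the induction closes with $C_1=9C_2$.

Since $\sigma_{i-1}^2\approx R_i/\lambda_i$, the function $w$ is $C^i$ times an atom at scale $\sigma_i$, with graph
\[
\tau_{i-1}\nabla\varphi_{\lambda_{i-1}}+\Upsilon,\qquad\tau_{i-1}\ge R_i,\qquad\Lip\Upsilon\lesssim\frac{R_i}{L\lambda_i}.
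\]

Next consider $w'$. The function $U_0'J_0'\delta_{y'}$ is an atom at a scale comparable to $\sigma_i$, with constants depending on $L$. Its graph has Lipschitz constant $\lesssim R_i/(L\lambda_i)$. On the support of $J_1'$ we have $r\approx_L\Lambda_i$. As $\delta<\frac12$, \eqref{mult} shows that $\cM J_1'$ is $\sigma_i$-smooth, with constants depending on $L$ and $\cM$. By Lemma~\ref{atom}, $w'$ is therefore $C_L$ times an atom at scale $\sigma_i$, with graph
\[
-\tau_i\nabla\varphi_{\lambda_i}+\Upsilon',\qquad\Lip\Upsilon'\lesssim\frac{R_i}{L\lambda_i}.
\]

For large $L$, Lemma~\ref{atom}(d) applies with $\tau=\tau_{i-1}+\tau_i\ge R_i$. It gives
\[
\|\mathcal K\|_{L^1L^1\to L^\infty L^\infty}\lesssim_LC^iR_i^{-\frac{n-1}2}.
\]
On the other hand, $\|f_1\|_{L^2L^2}\lesssim\|g\|_{L^2L^2}$ and $\|v_i\|_{L^\infty L^2}\lesssim T_i^{1/2}\|f_i\|_{L^2L^2}$. So \eqref{contract} gives
\[
\|\mathcal K\|_{L^2L^2\to L^\infty L^2}\lesssim_LC^iR^{1/2}.
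\]
Interpolating these two bounds, we obtain
\[
\|\mathcal K\|_{L^{q'}L^{q'}\to L^\infty L^q}\lesssim_LC^iR_i^{-2/p}R^{1/q}.
\]
Our choice of pair has $q\ge p$. On time intervals of length $C_LR_i$, H\"older's inequality costs $R_i^{1/p-1/q}$ for the input and $R_i^{1/p}$ for the output. The intervals are summed using $p'\le p$. Hence
\[
\|\mathcal K\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim_LC^i(R/R_i)^{1/q},
\]
which is \eqref{smooth}.

By the three lines theorem, \eqref{crude} and \eqref{smooth} give $|\cG_i(0)|\lesssim_LC^iL^{-\theta i/q}$ in Case 2. Combining this with \eqref{far}, in all cases
\[
|\cG_i(0)|\lesssim_LC^iL^{-\theta i/q}2^{-|k_i-k'|}.
\]
The constant $C$ does not depend on $L$, so we can choose $L$ with $5C\le L^{\theta/(4q)}$. Since $|k-k_i|\le2i\log_2L$, summing over all paths gives \eqref{gain} with $\theta_0=\theta/(4q_*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FZZ} L. Fanelli, J. Zhang, and J. Zheng. Dispersive estimates for 2D-wave equations with critical potentials. \emph{Adv. Math.}, 400:108333, 2022.

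\bibitem{FM} D. Frey and Y. Mesfun. Global Strichartz estimates for wave equations with time-dependent structured Lipschitz coefficients. arXiv:2606.25805.

\bibitem{Ge} P. G\'erard. Mesures semi-classiques et ondes de Bloch. \emph{S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles}, 1990--1991, Exp. XVI, \'Ecole Polytechnique.

\bibitem{GV} J. Ginibre and G. Velo. Generalized Strichartz inequalities for the wave equation. \emph{J. Funct. Anal.}, 133:50--68, 1995.

\bibitem{GL} S. Gou\"ezel and C. Liverani. Banach spaces adapted to Anosov systems. \emph{Ergodic Theory Dynam. Systems}, 26:189--217, 2006.

\bibitem{JZ} Q. Jia and J. Zhang. Decay and Strichartz estimates for critical electromagnetic wave equations on conic manifolds. arXiv:2506.09635.

\bibitem{KT} M. Keel and T. Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{KoT} H. Koch and D. Tataru. Dispersive estimates for principally normal pseudodifferential operators. \emph{Comm. Pure Appl. Math.}, 58:217--284, 2005.

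\bibitem{LT} A. O. Lopes and Ph. Thieullen. Sub-actions for Anosov flows. \emph{Ergodic Theory Dynam. Systems}, 25:605--628, 2005.

\bibitem{MST} J. Metcalfe, J. Sterbenz, and D. Tataru. Local energy decay for scalar fields on time dependent non-trapping backgrounds. \emph{Amer. J. Math.}, 142:821--883, 2020.

\bibitem{MT} J. Metcalfe and D. Tataru. Global parametrices and dispersive estimates for variable coefficient wave equations. \emph{Math. Ann.}, 353:1183--1237, 2012. arXiv:0707.1191.

\bibitem{Sb} J. Sbierski. Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes. \emph{Anal. PDE}, 8:1379--1420, 2015.

\bibitem{Smith} H. F. Smith. A parametrix construction for wave equations with $C^{1,1}$ coefficients. \emph{Ann. Inst. Fourier}, 48:797--835, 1998.

\bibitem{ST} H. F. Smith and D. Tataru. Sharp counterexamples for Strichartz estimates for low regularity metrics. \emph{Math. Res. Lett.}, 9:199--204, 2002.

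\bibitem{Str} R. S. Strichartz. Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. \emph{Duke Math. J.}, 44:705--714, 1977.

\bibitem{T2} D. Tataru. Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients. II. \emph{Amer. J. Math.}, 123:385--423, 2001.

\bibitem{Tps} D. Tataru. Phase space transforms and microlocal analysis. In \emph{Phase space analysis of partial differential equations, Vol. II}, pages 505--524. Scuola Norm. Sup., Pisa, 2004.

\bibitem{TS} D. Tataru. Parametrices and dispersive estimates for Schr\"odinger operators with variable coefficients. \emph{Amer. J. Math.}, 130:571--634, 2008.

\bibitem{Z} J. Zhang. Strichartz estimates and nonlinear wave equation on nontrapping asymptotically conic manifolds. \emph{Adv. Math.}, 271:91--111, 2015.

\end{thebibliography}

\end{document}
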